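# Ricci curvature integrals at the critical exponent, monopoles, and almost Einstein metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m\ge 48$. Every closed $m$-manifold with a fixed-point-free circle action, for example the torus, carries metrics with the volume of the unit sphere for which $\int |Rc-(m-1)g|^{m/2}dv$ is arbitrarily small. This answers a question of Ma and Wang in the negative. If the integral is replaced by its mean value, such metrics exist, with large volume, on every closed $m$-manifold.

**Contents**

1. Introduction
2. Preliminaries
3. A moving geodesic and its flux
4. Estimate of Ricci curvature along a collapsing path
5. Almost Einstein cells
6. Proof of the main theorem

## 1. Introduction

By the theorems of Myers and Bishop, a closed manifold $(M^m,g)$ with $Rc\ge (m-1)g$ has diameter at most $\pi$, finite fundamental group, and volume at most $|S^m|$. If its volume is close to $|S^m|$, it is diffeomorphic to the sphere, by Cheeger–Colding [CC].

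These results persist under an integral curvature bound with exponent $p>\frac m2$. Following Petersen–Wei [PW] and Petersen–Sprouse [PS], Aubry [Au] proved that the diameter is almost bounded by $\pi$, and $\pi_1(M)$ is finite, once the mean value of $\{Rc-(m-1)g\}_-^p$ is small. Ma and Wang [MW] proved that if moreover $|M|=|S^m|$, then the normalized Ricci flow converges to a round metric. Their theorem is used in the recent proof of Bray's volume conjecture [JLW].

At the scale-invariant exponent $p=\frac m2$, these one-sided statements fail, by examples of Aubry [Au, Theorem 9.2]. Those examples control only the negative part of $Rc-(m-1)g$. Ma and Wang therefore raised the possibility that rigidity returns when the whole tensor is small:

$$\int_M |Rc-(m-1)g|^{\frac m2}\,dv<\delta,\qquad |M|=|S^m|. \tag{1.1}$$

This would be a sphere theorem in the spirit of Margerin [Ma], Chang–Gursky–Yang [CGY] and Bour–Carron [BC]. We show that it is false in high dimensions.

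**Theorem 1.1 (Main Theorem).** *Let $M$ be a closed manifold of dimension $m\ge48$ that admits a smooth circle action without fixed points. For every $V>0$ and $\delta>0$ there is a smooth metric $g$ on $M$ such that*

$$\int_M |Rc-(m-1)g|^{\frac m2}\,dv<\delta,\qquad |M|=V,\qquad \operatorname{diam}(M,g)>\delta^{-1}.$$

Taking $M=T^m$, $S^3\times S^{m-3}$, or an odd-dimensional sphere gives the following.

**Corollary 1.2.** *Let $m\ge48$. For no $\delta>0$ does (1.1) imply that $\pi_1(M)$ is finite, that a simply connected $M$ is a sphere, or that the normalized Ricci flow converges to a round metric. For odd $m$, it does not bound the diameter even when $M=S^m$.*

For the mean value, which is the quantity in Aubry's theorem, no topological restriction remains.

**Theorem 1.3.** *Let $M$ be any closed manifold of dimension $m\ge48$. For every $\delta>0$ there is a smooth metric $g$ on $M$ such that*

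$$\frac1{|M|}\int_M |Rc-(m-1)g|^{\frac m2}\,dv<\delta .$$

By [Au], both theorems are false for every exponent larger than $\frac m2$. They are also false in dimension four (Proposition 6.2). We do not settle the cases $m=3$ and $5\le m\le47$, and we have not tried to optimize the number $48$. Known rigidity and smoothing theorems at the critical exponent, such as [CWY], [CCL] and [LL], assume control of a Yamabe, entropy or Sobolev constant. Our metrics are collapsed and have no such control.

We outline the proof. The metrics are long chains of almost Einstein spherical suspensions, joined at their tips. There are two difficulties.

**The first difficulty** lies in the necks. The curvature integral is scale invariant, so making a neck small does not make it cheap. The cost of a neck is comparable to the volume of the link at the tip, and so to the volume of the suspension itself. The link must therefore lose most of its volume as we approach the tip. Under a one-sided bound one may simply shrink it slowly. Under a two-sided bound it has to stay almost Einstein, with a fixed positive constant. Along a path of exact Einstein metrics with a fixed nonzero constant, the volume does not change at all.

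**The second difficulty** is to find a path of almost Einstein metrics along which it does change. The lens spaces $S^3/\mathbb Z_k\times S^2$ are locally isometric Einstein manifolds of volume proportional to $1/k$, but they have different topologies. They are circle bundles over $S^2\times S^2$ with Euler number $k$ on the first factor. We insert a Taub–NUT monopole along a closed curve in the base. When the curve sweeps out the second factor, $k$ changes while the manifold stays the same. To keep the Ricci curvature bounded, the curve must be a geodesic on which the curvature of the bundle exerts no force. For a curve of length $2\pi h$, this can be arranged by changing the background by only $O(1/h)$.

The outcome is the following path.

**Theorem 1.4.** *Let $Y=(S^2\times S^3)\#(S^2\times S^3)$. For every sufficiently large integer $h$ there is a smooth path of metrics $g_s$ on $Y$, $s\in[h^{10},\infty)$, such that*

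$$C^{-1}\le s\,|Y|_{g_s}\le C,\qquad |Rc(g_s)|\le C, \tag{1.2}$$

$$\frac{1}{|Y|_{g_s}}\int_Y\big|Rc(g_s)-\tfrac12 g_s\big|^p dv\le C_p\,(h^{-p}+hs^{-3})\qquad(p>3), \tag{1.3}$$

$$|\partial_sg_s|+|\nabla\partial_sg_s|+|\partial_s^2g_s|\le Cs. \tag{1.4}$$

*The constants do not depend on $h$ or $s$.*

By (1.4), the path reduces the volume by a factor $h$, with small speed, in a time that is a fixed power of $h$. Taking products with spheres raises the exponent $\frac m2$ without changing that power. In high dimensions the error $h^{-m/2}$ then outweighs the time.

Several ingredients are borrowed. The use of Taub–NUT space as a monopole is due to Sorkin [So] and Gross–Perry [GP]. Gluing it into collapsed circle bundles appears, for instance, in Foscolo [Fo]. That a moving charged object changes a flux is familiar in physics [BT]. Theorem 1.4 resembles Whitney's function that is not constant on a connected set of critical points [Wh].

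Section 2 collects the formulas we need. Section 3 constructs the moving curve and the bundle, and Section 4 proves Theorem 1.4. Section 5 builds one cell of the chain. Section 6 proves Theorems 1.1 and 1.3.

## 2. Preliminaries

Manifolds are connected, and $|\cdot|$ denotes volume as well as the norm of a tensor. Products of $1$-forms in a metric are symmetric products. The constants $c,C>0$ may change from line to line. They never depend on $h$ or $s$ unless this is indicated, and they depend on $m$ only in Sections 5 and 6.

Let $\vartheta$ be a connection form on a principal circle or line bundle over $(B,b)$. Put $F=d\vartheta$, and let $K$ be the vertical field with $\vartheta(K)=1$. In an orthonormal frame of $B$, the metric $b+\vartheta^2$ satisfies [Be, Chapter 9]

$$Rc(K,K)=\tfrac14F_{ij}F_{ij},\quad Rc(K,e_i)=\tfrac12\nabla_jF_{ij},\quad Rc(e_i,e_j)=Rc_b(e_i,e_j)-\tfrac12F_{ik}F_{jk}. \tag{2.1}$$

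From now on $B=S^2\times Z$. Here $S^2$ is the unit sphere, and $Z$ is the set of unit vectors in $\mathbb R^3$ with the metric of curvature $\frac12$. Let $b_0$ be the product metric and $F_0$ the area form of $S^2$. By (2.1), the data $(b_0,F_0)$ give $Rc=\frac12 g$, whatever the length of the fibers.

Next we recall Taub–NUT space. Let $\zeta\mapsto x$ be the Hopf map $\mathbb R^4\to\mathbb R^3$, with $r=|x|=|\zeta|^2$. Away from the origin it is a bundle with fiber $\mathbb R/4\pi\mathbb Z$. Its standard connection $\theta_1$ satisfies $d\theta_1=-\sigma$, where $\sigma$ is the pullback of the area form of the unit sphere by $x/r$. For $a>0$ put

$$\theta=a\theta_1,\qquad W=1+\frac ar,\qquad \mathsf g_a=W|dx|^2+W^{-1}\theta^2 .$$

Then $d\theta=*dW$, and $\mathsf g_a$ is Ricci-flat [GH]. It is smooth on $\mathbb R^4$, jointly in $a$, because

$$\mathsf g_a=|dx|^2+4a|d\zeta|^2-\frac{a}{r+a}(r\theta_1)^2$$

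and $r\theta_1$ is a smooth form.

**Lemma 2.1.** *For $E,\Omega\in\mathbb R^3$, put $v=\Omega+\frac12E$ and*

$$\alpha_a=\frac{E\cdot x}{W}\,\theta-\frac12(E\times x)\cdot dx+W\,(v\times x)\cdot dx+\frac{a\,(v\cdot x)}{rW}\,\theta . \tag{2.2}$$

*This form is smooth on $\mathbb R^4$, and $d\alpha_a$ is coclosed for $\mathsf g_a$. Setting $a=0$ in its coefficients gives*

$$\alpha_0=(E\cdot x)\,\theta+(\Omega\times x)\cdot dx .$$

*Proof.* The first two terms are smooth, since $x$ and $W^{-1}\theta$ are. With $\phi=(E\cdot x)/W$, their differential is

$$d\phi\wedge\theta+\phi*dW-*d(\phi W)=d\phi\wedge\theta-W*d\phi .$$

In the orthonormal coframe $W^{-1/2}\theta$, $W^{1/2}dx_i$, this form is seen to be anti-self-dual for a suitable orientation. It is closed, hence coclosed.

For the last two terms, note that $\iota_{v\times x}\sigma=d(v\cdot x/r)$. So the lift of the rotation field $v\times x$ on which $\theta$ takes the value $a\,(v\cdot x)/r$ preserves $\theta$. This lift is a linear Killing field of $(\mathbb R^4,\mathsf g_a)$, and the last two terms are its dual form. On a Ricci-flat manifold, the differential of a Killing form is coclosed. The formula for $\alpha_0$ is immediate. ∎

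We also use two published theorems.

- **Smale [Sm].** A closed simply connected spin $5$-manifold is determined up to diffeomorphism by its second integral homology group.
- **Cheeger–Gromov [CG].** Suppose a circle acts isometrically and without fixed points on a compact Riemannian manifold. If lengths along the orbits are multiplied by $\epsilon\in(0,1]$, the curvature stays bounded independently of $\epsilon$.

## 3. A moving geodesic and its flux

**Proposition 3.1.** *For all large integers $h$ there are metrics $b_s$ and $1$-forms $A_s$ on $B$, and curves $\gamma_s:\mathbb R/2\pi h\mathbb Z\to B$, depending smoothly on $s\in\mathbb R/2\mathbb Z$, with the following properties. Write $F_s=F_0+dA_s$.*

*(a) $b_s-b_0$ and $A_s$ are $O(1/h)$ in every $C^j$ norm, jointly in $s$.*

*(b) $\gamma_s$ is a unit speed geodesic of $b_s$, and $F_s$ restricts to zero on its normal spaces.*

*(c) There is an orthonormal normal frame $e_1,e_2,e_3$ along $\gamma_s$ such that all derivatives of $\gamma_s(y)$ and $e_i(s,y)$ in $(s,y)$ are bounded independently of $h$. For $r_0=c_0h^{-2}$, with an absolute constant $c_0>0$, the map*

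$$(y,x)\mapsto\exp^{b_s}_{\gamma_s(y)}\Big(\sum x_ie_i\Big)$$

*is an embedding on $\{|x|\le4r_0\}$.*

*(d) The map $(s,y)\mapsto\gamma_s(y)$ has degree $0$ on the factor $S^2$ and degree $\pm2$ on the factor $Z$.*

*Proof.* The proof has four steps.

*Step 1. A periodic family of embedded loops in $Q=(-1,1)\times Z$.*

For $u\in\mathbb R/2\pi\mathbb Z$ put

$$w_s(u)=(\cos u,\ \cos\pi s\,\sin u,\ \sin\pi s),\qquad z_s=\frac{w_s}{|w_s|},\qquad c_s(u)=\big(\tfrac12\sin u,\ z_s(u)\big).$$

We have $1\le|w_s|^2\le2$. The first entry of $c_s(u)$ determines $\sin u$, and the first coordinate of $z_s(u)$ has the sign of $\cos u$. So $c_s$ is injective. It is an immersion, because that coordinate has nonzero derivative where $\cos u=0$.

The preimages of $(1,0,0)$ under $(u,s)\mapsto z_s(u)$ are $(0,0)$ and $(0,1)$. At both, the Jacobian of the last two entries of $w_s$ equals $\pi$. Hence this map has degree $\pm2$.

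Put $u_j=2\pi(j+\frac14)/h$. We claim that

$$|z_s(u_j)-z_s(u_k)|\ge ch^{-2}\qquad\text{if } j\not\equiv k \pmod h. \tag{3.1}$$

Write $z=z_s(u)$. If $|\sin\pi s|\ge\frac12$, then $|z_3|\ge c$ and $\cos u=(z_1/z_3)\sin\pi s$. Otherwise $|\cos\pi s|\ge\frac12$, and $(\cos u,\sin u)$ is the normalization of the vector $(z_1,z_2/\cos\pi s)$, whose length is at least $c$. In both cases $\cos u$ is a uniformly Lipschitz function of $z$. Finally,

$$|\cos u_j-\cos u_k|=2\Big|\sin\frac{\pi(j+k+\frac12)}h\,\sin\frac{\pi(j-k)}h\Big|\ge ch^{-2},$$

which proves (3.1).

*Step 2. The curves.*

Let $\Pi(\mu,y)=(\cos y\cos\mu,\ \cos y\sin\mu,\ \sin y)\in S^2$. For fixed $\mu$ this is a great circle, parametrized by arclength. Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $0$ for $y\le-\frac12$ and $1$ for $y\ge\frac12$. For $|y|\le\pi$ and $j\in\mathbb Z$ define

$$\gamma_s(2\pi j+y)=\big(\Pi(\mu,y),\,z\big),\qquad\text{where }(\mu,z)=c_s\Big(u_j+\frac{2\pi}{h}\chi(y)\Big).$$

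So $\gamma_s$ runs $h$ times around $S^2$. On each turn it follows a great circle at a fixed point of $Z$, except for one short step along $c_s$.

Its projection to $S^2$ never meets $\Pi(\frac\pi2,0)$, and its projection to $Z$ traverses $z_s$ once. This gives (d).

*Step 3. The background.*

Use $\Pi$ to regard $U=Q\times\{|y|<1\}$ as an open subset of $B$. The curve lies in $U$ exactly when its parameter $y\in[-\pi,\pi]$ satisfies $|y|<1$. On $U$ we have

$$b_0=dy^2+q_y,\qquad F_0=d(\mu\cos y\,dy),$$

where $q_y$ is a family of metrics on $Q$.

Extend $\partial_uc_s$ to a compactly supported vector field on $Q$, smooth and periodic in $s$ and independent of $h$. Let $\varphi^u_s$ be its flow, and put

$$\varphi=\varphi_s^{2\pi/h},\qquad \Phi(q,y)=\big(\varphi_s^{2\pi\chi(y)/h}(q),\,y\big).$$

The diffeomorphism $\Phi$ maps the straight lines $\{c_s(u_j)\}\times(-1,1)$ onto the strands of $\gamma_s$ in $U$. Define a metric $b_s$ and a function $\mu_s$ on $U$ by

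$$\Phi^*b_s=dy^2+(1-\chi)\,q_y+\chi\,\varphi^*q_y,\qquad \Phi^*\mu_s=(1-\chi)\mu+\chi\,\mu\circ\varphi ,$$

and put $A_s=(\mu_s-\mu)\cos y\,dy$.

Outside a compact subset of $U$ we have $b_s=b_0$ and $A_s=0$, so both extend to $B$. Since $\Phi$ and $\varphi$ differ from the identity by $O(1/h)$ in every $C^j$ norm, (a) holds.

The straight lines are unit speed geodesics of $\Phi^*b_s$, orthogonal to the level sets of $y$. On $U$ we have $F_s=\cos y\,d\mu_s\wedge dy$, which vanishes on those level sets. Outside $U$, the curve follows a great circle at a fixed point of $Z$. Its normal space then contains only one direction tangent to $S^2$, so $F_0$ vanishes on it. This proves (b).

*Step 4. The tube.*

Split $\mathbb R^3=\mathbb Rz\oplus T_zZ$. Map $z$ to the unit normal $(-\sin\mu,\cos\mu,0)$ of the great circle, and rescale $T_zZ$ to unit length. The standard basis of $\mathbb R^3$ then goes to three fields along $\gamma_s$ that are normal and orthonormal up to $O(1/h)$. Projection and Gram–Schmidt give the frame. The derivative bounds are clear from the formulas.

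Arcs of $\gamma_s$ of bounded length have embedded tubes of uniform radius. It remains to see that two points of the curve at distance less than $ch^{-2}$ are close along the curve.

If one of them has $|y|\le\frac34$, both lie in $U$. There the strands are $c/h$ apart, since the loops $c_s$ form a compact family of embeddings. Otherwise both lie on arcs along which the $Z$-coordinate is one of the constants $z_s(u_j)$. By (3.1) they lie on the same arc. This proves (c). ∎

Let $\Sigma\subset B\times\mathbb R$ be the surface swept out by the curves $\gamma_s\times\{s\}$. We use $(s,y,x)$ as coordinates on its tube, and write $r=|x|$. This coordinate change and its inverse have uniformly bounded derivatives. The form $\sigma$ of Section 2 is now defined on the punctured tube.

Fix a cutoff function $\eta$ of $r/r_0$ that equals $1$ for $r\le3r_0$ and $0$ for $r\ge4r_0$. A *slice* is a level set of $s$.

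**Proposition 3.2.** *After replacing $e_3$ by $-e_3$ if necessary, there is a smooth $2$-form $\Psi$ on $B\times\mathbb R$ with the following properties.*

*(a) $\|\Psi\|_{C^j}\le C_jr_0^{-3-j}$, and the restriction of $\Psi$ to each slice vanishes on $\{r\le2r_0\}$.*

*(b) The form*

$$\mathbf F=sF_0+d(sA_s)+\Psi-\eta\sigma \tag{3.2}$$

*is closed on $(B\times\mathbb R)\setminus\Sigma$, and its periods lie in $4\pi\mathbb Z$.*

*Proof.* Work first on the closed manifold $B\times\mathbb R/2\mathbb Z$. The smooth form $d\eta\wedge\sigma$ represents $\pm4\pi$ times the Poincaré dual of $\Sigma$. By Proposition 3.1(d), $\Sigma$ is homologous to $\pm2[Z]$. Hence $d\eta\wedge\sigma$ is cohomologous to $\pm\,ds\wedge F_0$. Reversing $e_3$ changes the sign of $\sigma$, so we may assume the sign is $+$.

Hodge theory and Schauder estimates for the fixed product metric give a form $\Psi$ with

$$d\Psi=d\eta\wedge\sigma-ds\wedge F_0,\qquad \|\Psi\|_{C^j}\le C_jr_0^{-3-j}.$$

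Lift it to $B\times\mathbb R$. Then (3.2) is closed away from $\Sigma$.

The complement of $\Sigma$ retracts to $B\setminus\gamma_0$. This space is simply connected, and its second homology is freely generated by a small sphere linking $\gamma_0$ and by two spheres representing a basis of $H_2(B)$. The period of $\mathbf F$ on the linking sphere is $\pm4\pi$. We add bounded constant multiples of the two area forms of $B$ to $\Psi$, so that the other two periods also lie in $4\pi\mathbb Z$.

On $\{r<3r_0\}$ the restriction of $\Psi$ to each slice is closed. The radial homotopy operator, which retracts the tube to the curve, gives a primitive $\xi$ of this restriction. It has no $ds$ component and satisfies $|\nabla^j\xi|\le C_jr_0^{-2-j}$.

Finally replace $\Psi$ by $\Psi-d(\eta_1\xi)$, where $\eta_1$ is a cutoff function of $r/r_0$ that equals $1$ for $r\le2r_0$ and is supported in $\{r<3r_0\}$. This preserves the bounds, $d\Psi$ and the periods, and gives (a). ∎

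The term $sF_0$ in (3.2) is the point of the construction. The flux through $S^2$ grows linearly in $s$, and the motion of the monopole makes this compatible with $d\mathbf F=0$.

## 4. Estimate of Ricci curvature along a collapsing path

*Proof of Theorem 1.4.* Restrict to $s\ge h^{10}$ and put $a=1/s$. Since $r_0=c_0h^{-2}$,

$$\|a\Psi\|_{C^1}+\|a\eta\sigma\|_{C^1(\{r\ge r_0\})}\le Car_0^{-4}\le Ch^{-2}. \tag{4.1}$$

The proof has six steps.

*Step 1. The manifold.*

By Proposition 3.2 there is a principal $\mathbb R/4\pi\mathbb Z$-bundle over the complement of $\Sigma$, with a connection $\Theta$ such that $d\Theta=\mathbf F$. On each slice put $\vartheta=a\Theta$, and let $K$ be the vertical field with $\vartheta(K)=1$.

On $\{r\le2r_0\}$, let $A^{\rm rad}$ be the radial primitive of $F_s$ in each slice. By Proposition 3.1(b),

$$b_s=dy^2+|dx|^2+2\big((\Omega\times x)\cdot dx\big)dy+O(r^2),\qquad A^{\rm rad}=(E\cdot x)\,dy+O(r^2). \tag{4.2}$$

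Here $E$ and $\Omega$ are functions of $(s,y)$, and $\Omega$ describes the rotation of the frame. They and the remainders have uniformly bounded derivatives. Both parts of Proposition 3.1(b) are used: the geodesic equation removes the linear term in the coefficient of $dy^2$, and the condition on $F_s$ removes the linear terms in the coefficients of $dx_i$ in $A^{\rm rad}$.

On this tube the connection $\Theta-sA^{\rm rad}$ has curvature

$$-\sigma+ds\wedge\lambda .$$

The form $\lambda$ is smooth across $\Sigma$, has no $ds$ component, and is closed on each slice. By (4.1),

$$\|a\lambda\|_{C^1}\le C. \tag{4.3}$$

Over a short interval of $y$, write $\lambda=df$ on each slice. Then $\Theta-sA^{\rm rad}+f\,ds$ has curvature exactly $-\sigma$. So our bundle with this connection is isomorphic to the Hopf bundle with the connection $\theta_1$.

We call the resulting coordinates $(s,y,\zeta)$ a *standard chart*. In a standard chart, the form $\theta:=\vartheta-A^{\rm rad}$ equals $a\theta_1$ on each slice. Two standard charts differ by a rotation of the fibers through an angle depending only on $s$. We may therefore add the points $\zeta=0$. This gives a smooth family of closed $5$-manifolds $Y_s$, each with a circle action whose fixed set is a copy of $\gamma_s$.

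The complement of the fixed set is a circle bundle over the simply connected spin manifold $B\setminus\gamma_s$, whose second homology is $\mathbb Z^3$. The Euler class takes the value $\pm1$ on the linking sphere. So the total space is simply connected and spin, and the Gysin sequence gives $H_2=\mathbb Z^2$. Adding a submanifold of codimension four changes none of this. By Smale's theorem, $Y_s$ is diffeomorphic to $Y$.

*Step 2. The metric.*

Away from the fixed set, let $G=b_s+\vartheta^2$. By (4.2), on $\{r\le2r_0\}$,

$$G=dy^2+|dx|^2+\theta^2+2\alpha_0\,dy+H .$$

Here $\alpha_0$ is as in Lemma 2.1, and $H$ is a quadratic form in $dy,dx_i,\theta$. The coefficients of $H$ are smooth functions of $(s,y,x)$ that vanish to second order at $x=0$ and have uniformly bounded derivatives.

Fix a smooth function $\kappa$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Put

$$g^\flat=dy^2+\mathsf g_a+2\alpha_a\,dy+\kappa(r/a)H,\qquad g=g^\flat+\kappa(r/r_0)\,(G-g^\flat)$$

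on $\{r\le2r_0\}$, and $g=G$ elsewhere. For $r\le a$ we have $g=dy^2+\mathsf g_a+2\alpha_a\,dy$, which is smooth across the fixed set. Since $|\alpha_a|_{\mathsf g_a}\le C(r+a)$, the tensor $g$ is positive definite for large $h$.

*Step 3. On $\{r\le r_0\}$,*

$$\big|Rc(g)-\tfrac12g\big|\le C\Big(\frac1h+\frac{a}{a+r}\Big). \tag{4.4}$$

Fix a point over $(y_0,x_0)$, and put $\rho=a+|x_0|$ and $t=a/\rho$. Substitute

$$y=y_0+\rho y',\qquad x=\rho x',\qquad \theta=\rho\theta'.$$

Then

$$\rho^{-2}g^\flat=dy'^2+\mathsf g_t+2\rho\,\alpha_t\,dy'+\rho^2\kappa(r'/t)H'. \tag{4.5}$$

In $\alpha_t$, the vectors $E,\Omega$ are evaluated at $(s,y_0+\rho y')$. The coefficients of $H'$ are $\rho^{-2}H_{ij}(s,y_0+\rho y',\rho x')$. By Taylor's theorem these extend smoothly to $\rho=0$, with uniform bounds.

We use one of two charts.

- If $t\ge\frac12$, then $|x_0'|\le\frac12$, and we use the coordinates $(y',\zeta')$ on a fixed compact set.
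- If $t<\frac12$, then $|x_0'|>\frac12$. We use the ball of radius $\frac14$ about $x_0'$ and unwrap the fiber. Then $\theta'=d\psi'+t\lambda_0$, where $\lambda_0$ is a local primitive of $-\sigma$.

Now regard $t$ and $\rho$ as independent parameters. In either chart, (4.5) is uniformly positive definite, and its coefficients have uniformly bounded derivatives in the coordinates and in $(t,\rho)$. In the second chart this holds down to $t=0$, because $\kappa(r'/t)=1$ there when $t\le\frac18$. So the coefficients $\mathcal R(t,\rho)$ of the Ricci tensor at our point have uniformly bounded derivatives in $(t,\rho)$.

At $\rho=0$, the metric (4.5) is the Ricci-flat product $dy'^2+\mathsf g_t$. Up to $O(\rho^2)$ it agrees with $(dy'+\rho\alpha_t)^2+\mathsf g_t$, where now $E,\Omega$ are constant. By (2.1) and Lemma 2.1, the Ricci tensor of the latter metric is $O(\rho^2)$. Thus

$$\mathcal R(t,0)=\partial_\rho\mathcal R(t,0)=0\qquad\text{for all } t.$$

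It follows that $|\mathcal R(t,\rho)|\le C\rho^2$. This is (4.4) when $t\ge\frac12$.

In the second chart it also follows that

$$|\mathcal R(t,\rho)-\mathcal R(0,\rho)|\le Ct\rho^2 .$$

At $t=0$, the metric (4.5) is $\rho^{-2}G_0$, where

$$G_0=b_s+(d\psi+A^{\rm rad})^2,\qquad \psi=\rho\psi',$$

is the metric without a monopole. By (2.1) and Proposition 3.1(a), $Rc(G_0)=\frac12G_0+O(1/h)$. Also $|g^\flat-G_0|\le Ct$. Scaling back proves (4.4).

*Step 4. On $\{r\ge r_0\}$, including the complement of the tube,*

$$\big|Rc(g)-\tfrac12g\big|\le C/h. \tag{4.6}$$

On $\{r_0\le r\le2r_0\}$, write locally $\theta=d\psi+a\lambda_0$, with $|\nabla^j\lambda_0|\le C_jr_0^{-1-j}$. In the coordinates $(y,x,\psi)$, the $j$-th derivatives of $G-G_0$ and $g^\flat-G_0$ are bounded by $C_jar_0^{-1-j}$. Hence

$$\|g-G_0\|_{C^2}\le Car_0^{-3}\le Ch^{-4},$$

which gives (4.6) there.

On the rest of the manifold, $g=b_s+\vartheta^2$, and on each slice $d\vartheta=F_s+a(\Psi-\eta\sigma)$. So (4.6) follows from (2.1), (4.1) and Proposition 3.1(a).

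*Step 5. Proof of (1.2) and (1.3).*

The bound on $|Rc|$ follows from (4.4) and (4.6). Outside the tube, the fibers have length $4\pi a$. Inside it, the volume form is comparable to $W\,dy\,dx_1dx_2dx_3\,\theta$. The curve has length $2\pi h$, and $hr_0^3$ is small. Hence $|Y_s|$ is comparable to $a$.

For $p>3$,

$$\int_{\{r\le r_0\}}\Big(\frac a{a+r}\Big)^pdv\le Cha\int_0^\infty\Big(\frac a{a+r}\Big)^p\Big(1+\frac ar\Big)r^2\,dr\le C_p\,ha^4 .$$

Together with (4.4) and (4.6), this gives (1.3).

*Step 6. Proof of (1.4).*

Choose a vector field $\bar T=\partial_s+X$ on $B\times\mathbb R$, with $X$ tangent to the slices, that equals the coordinate field $\partial_s$ of the tube coordinates on $\{r\le2r_0\}$. Using a cutoff function, we can arrange $|\nabla^jX|\le C_jr_0^{-j}$.

Let $T$ be its horizontal lift for $\Theta$. In a standard chart,

$$T=\partial_s+af\,K,$$

so $T$ is smooth across the fixed set. Its flow identifies all the $Y_s$ with one manifold and turns $g$ into a path $g_s$. Under this identification, the derivative in $s$ becomes the Lie derivative $\mathcal L_T$ of tensors on the slices.

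Outside $\{r<2r_0\}$ we have $g=b_s+\vartheta^2$ and

$$\mathcal L_T\vartheta=-a\vartheta+a\,\iota_{\bar T}\mathbf F .$$

By (3.2) and (4.1), $a\mathbf F$ is bounded in $C^1$ there. Therefore

$$|\mathcal L_Tg|+|\nabla\mathcal L_Tg|+|\mathcal L_T^2g|\le Cr_0^{-2}\le Cs .$$

On $\{r\le2r_0\}$, every circle-invariant symmetric $2$-tensor $S$ satisfies, in a standard chart,

$$\mathcal L_TS=\partial_sS+2(a\lambda)\,S(K,\cdot). \tag{4.7}$$

Fix a point with $s=s_0$, and use the chart of Step 3 with $\rho$ held fixed as $s$ varies. In the second chart we now have $\theta'=(s_0/s)\,d\psi'+t\lambda_0$. The parameter $s$ enters the metric only through $t=1/(s\rho)$, the factor $s_0/s$, and the functions $E,\Omega,H$. Also $\rho\le3r_0$, so $\kappa(r/r_0)$ has bounded derivatives in the chart. Hence the coefficients of $\rho^{-2}g$ have bounded derivatives, jointly in $s$ and the coordinates.

In the same chart, $\rho K$ is bounded in $C^1$, and by (4.3) so is $\rho^{-1}a\lambda$. By (4.7), $\rho^{-2}\mathcal L_Tg$ is bounded in $C^1$, jointly in $s$. Applying (4.7) once more and scaling back, we get

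$$|\mathcal L_Tg|+|\mathcal L_T^2g|\le C,\qquad |\nabla\mathcal L_Tg|\le C/\rho\le Cs .$$

This proves (1.4) and completes the proof of Theorem 1.4. ∎

## 5. Almost Einstein cells

Let $m\ge48$, and put

$$L=Y\times S^3\times S^{m-9},\qquad \bar g_s=\frac{1}{2(m-2)}\big(g_s+g_{S^3}+g_{S^{m-9}}\big),$$

where the two spheres are round with $Rc=\frac12g$. Then $\dim L=m-1$. The path $\bar g_s$ satisfies (1.2)–(1.4), with $Rc-\frac12g$ replaced by $Rc-(m-2)\bar g_s$. Write $\bar g_*=\bar g_{h^{11}}$, so that

$$|Rc(\bar g_*)|\le C,\qquad |L|_{\bar g_*}\le Ch^{-11}. \tag{5.1}$$

**Proposition 5.1.** *For all large $h$ there is a metric $g$ on $L\times[-\Lambda,\Lambda]$, where $\Lambda=h^{23}$, with the following properties.*

*(a) Near both ends, $g=e^{2w_*}(d\tau^2+\bar g_*)$, with the same constant $w_*\le0$. The ends are at distance at least $1$.*

*(b) Its volume $v_h$ satisfies $ch^{-10}\le v_h\le Ch^{-10}$.*

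*(c) $\displaystyle\int|Rc-(m-1)g|^{\frac m2}dv\le \frac{Cv_h}{h}$.*

We call this manifold a *cell*. By (a), cells can be glued end to end, using the identity map of $L$.

*Proof.* Fix a smooth even function $\phi:\mathbb R\to[0,1]$ that vanishes on $[-\frac14,\frac14]$ and equals $1$ outside $[-\frac12,\frac12]$. Put

$$s(\tau)=h^{10}+(h^{11}-h^{10})\,\phi(\tau/\Lambda),\qquad \bar g=\bar g_{s(\tau)},\qquad \hat g=d\tau^2+\bar g .$$

Then $|s'|+|s''|\le Ch^{-12}$ and $s\le h^{11}$. By (1.4),

$$|\partial_\tau\bar g|+|\nabla\partial_\tau\bar g|+|\partial^2_\tau\bar g|\le C/h. \tag{5.2}$$

Choose a smooth even function $w\le0$ that equals $-\log\cosh\tau$ for $|\tau|\le\Lambda-1$, is constant near $\pm\Lambda$, and satisfies $|w'|+|w''|\le C$. Set $g=e^{2w}\hat g$.

Property (a) is clear. Property (b) follows from (1.2), because $e^w\le C/\cosh\tau$ and $s(\tau)=h^{10}$ for $|\tau|\le1$.

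By the Gauss–Codazzi equations and (5.2), $Rc(\hat g)=Rc(\bar g)+O(1/h)$. Also $\hat\nabla^2w=w''d\tau^2+\frac12w'\partial_\tau\bar g$. The formula for a conformal change therefore gives

$$Rc(g)-(m-1)g=\big(Rc(\bar g)-(m-2)\bar g\big)+P+O(1/h), \tag{5.3}$$

where the error is measured with $\hat g$, and

$$P=(m-2)\bar g-(m-2)(w''-w'^2)\,d\tau^2-\big(w''+(m-2)w'^2+(m-1)e^{2w}\big)\hat g .$$

For $w=-\log\cosh\tau$ we have

$$w''-w'^2=-1,\qquad w''+(m-2)w'^2+(m-1)e^{2w}=m-2 .$$

Thus $P=0$ for $|\tau|\le\Lambda-1$. On the two remaining intervals $|P|_{\hat g}\le C$, and the link is $\bar g_*$.

For every covariant $2$-tensor $S$,

$$|S|_g^{m/2}dv_g=|S|_{\hat g}^{m/2}dv_{\hat g}.$$

This is where the critical exponent is used. Combining it with (5.3), (1.2), (1.3) and (5.1), we obtain

$$\int|Rc-(m-1)g|^{\frac m2}dv\le C\Lambda\,h^{-10}\big(h^{-\frac m2}+h^{-29}\big)+Ch^{-11}.$$

Since $\Lambda=h^{23}$ and $\frac m2\ge24$, the right side is at most $Ch^{-11}$. With (b), this proves (c). ∎

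## 6. Proof of the main theorem

The manifold $Y$ embeds in $\mathbb R^6$, so it has trivial normal bundle in $\mathbb R^{m-3}$. The boundary of a tubular neighborhood is a two-sided hypersurface

$$Y\times S^{m-9}\subset\mathbb R^{m-3}.$$

Since $S^3\times\mathbb R^{m-3}$ embeds in $\mathbb R^m$, every $m$-manifold contains $L$ as a two-sided hypersurface. Cutting along $L$ and inserting a chain of cells does not change the diffeomorphism type.

*Proof of Theorem 1.3.* Fix $h$. Choose a metric on $M$ that equals $e^{2w_*}(d\tau^2+\bar g_*)$ on a collar of $L$, and insert $k$ cells. By Proposition 5.1, the resulting metric satisfies

$$\frac1{|M|}\int_M|Rc-(m-1)g|^{\frac m2}dv\le\frac{C(M,h)+Ckv_h/h}{kv_h}.$$

Choose first $h$ and then $k$ large. ∎

For Theorem 1.1, the part of $M$ outside the chain must also be cheap. We achieve this by collapsing it.

*Proof of Theorem 1.1.* Let $\beta_\epsilon$ be the Berger metric on $S^3$ obtained from the $S^3$ factor of $\bar g_*$ by multiplying the length of the Hopf fibers by $\epsilon\in(0,1]$.

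For each $\epsilon$, choose a function $f(\tau)\le1$ on an interval that passes from $\epsilon$ to $1$ and is constant near the ends, such that

$$|(\log f)'|+|(\log f)''|\le C,\qquad\int f\,d\tau\le C .$$

The cylinder $d\tau^2+\beta_{f(\tau)}$ has curvature and volume bounded independently of $\epsilon$. So does the cylinder $d\tau^2+f(\tau)^2d\phi^2$ over a circle. We call these *transition cylinders*.

*Step 1. For fixed $h$ and every $\epsilon$, there is a metric on $M$ with $|Rm|\le C(M,h)$ and volume at most $C(M,h)\,\epsilon$. On a collar of a copy of $L$, it is the product of an interval with $\bar g_*$, except that the $S^3$ factor is $\beta_\epsilon$.*

We may assume that the circle action is effective. A free orbit has an invariant neighborhood $S^1\times D^{m-1}$. Inside it choose

$$M_1=S^1\times S^3\times D^{m-4},$$

and let $M_0$ be the closure of its complement. We put metrics on three pieces.

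- On $M_0$, take an invariant metric that is a product near the boundary $S^1\times S^3\times S^{m-5}$, with $\beta_1$ on $S^3$. Multiply the length of the orbits by $\epsilon$. By Cheeger–Gromov, the curvature stays bounded.
- On $M_1$, take the product of $\beta_\epsilon$ with a fixed metric on $S^1\times D^{m-4}$. Choose the latter to be a product near the boundary, matching the one on $M_0$ before collapse. Also choose it to contain a product collar of a hypersurface $Y\times S^{m-9}$, carrying the corresponding factors of $\bar g_*$.
- Join $M_0$ to $M_1$ by two transition cylinders, multiplied by the remaining factors. The first shortens the Hopf fibers while $S^1$ is still short. The second restores the length of $S^1$ while the Hopf fibers are short.

Each piece has bounded curvature. On each, some circle has length $O(\epsilon)$, so its volume is $O(\epsilon)$. This proves the claim of Step 1.

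*Step 2. Insertion of the chain.*

Cut along $L$. To each of the two new boundary components, attach a transition cylinder, multiplied by $Y\times S^{m-9}$, that restores the Hopf fibers to full length. By (5.1), these two cylinders have $|Rc|\le C$ and volume at most $Ch^{-11}$.

Now choose $\epsilon$ small in terms of $h$. We obtain a compact manifold $M'$ with product metric $d\tau^2+\bar g_*$ near its boundary, such that

$$\int_{M'}\big(1+|Rc|^{\frac m2}\big)dv\le Ch^{-11}.$$

This bound persists after multiplying the metric by $e^{2w_*}\le1$.

Insert $k=\lfloor V/v_h\rfloor$ cells. By Proposition 5.1, the resulting smooth metric on $M$ satisfies$$\int_M|Rc-(m-1)g|^{\frac m2}dv\le \frac{CV}{h}+Ch^{-11},\qquad \big||M|-V\big|\le Ch^{-10},\qquad \operatorname{diam}(M,g)\ge\frac k2-1 .$$

Rescale by a constant factor so that the volume is exactly $V$. This factor tends to $1$ as $h\to\infty$, so the $L^{m/2}$ norm of $Rc-(m-1)g$ still tends to zero. The diameter tends to infinity. This proves Theorem 1.1. ∎

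**Remark 6.1.** In all sufficiently high dimensions, a positive Yamabe constant does not restore rigidity either. Gluing cells in a cycle gives metrics on $S^1\times L$ that, after rescaling, satisfy (1.1) with $\delta$ as small as we like. They are conformal to the periodic extension of $\hat g$, whose scalar curvature is

$$2(m-2)\Big(R(g_s)+\frac{m-6}{2}\Big)+O(1/h).$$

By (1.2), $R(g_s)$ is bounded below by an absolute constant. So this scalar curvature is positive once $m$ and $h$ are large.

Finally we show that some restriction on the dimension is necessary. The argument is the standard use of the conformal invariance of $\int\sigma_2$, as in Gursky [Gu] and [CGY].

**Proposition 6.2.** *There are $\delta_0,C>0$ with the following property. If a closed manifold $(M^4,g)$ satisfies*

$$\frac1{|M|}\int_M|Rc-3g|^2dv\le\delta\le\delta_0,$$

*then its Yamabe constant $\mathcal Y$ is positive, and $|M|\le(1+C\sqrt\delta)\,|S^4|$.*

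*Proof.* Let $Rc^\circ$ be the trace-free Ricci tensor. The integral $\int(R^2-12|Rc^\circ|^2)\,dv$ is conformally invariant. Evaluating it at a Yamabe minimizer shows that it is at most $\mathcal Y^2$. Evaluating it at $g$ then gives

$$\mathcal Y^2\ge(144-C\sqrt\delta)\,|M|.$$

On the other hand, Hölder's inequality gives $\mathcal Y\ge-\|R_-\|_{L^2}\ge-2\sqrt{\delta|M|}$. For small $\delta$, these two inequalities force

$$\mathcal Y\ge(12-C\sqrt\delta)\,|M|^{1/2}>0 .$$

Aubin's inequality $\mathcal Y\le12\,|S^4|^{1/2}$ completes the proof. ∎

The torus $T^4$ has no metric of positive scalar curvature [GL]. So the conclusions of Theorems 1.1 and 1.3 both fail for it.
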